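\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}

\title{Deterministic Generation of Arbitrary Symmetric Multiparticle
States with Optimal Cooperativity Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
A cavity probe that singles out one collective state of an atomic
ensemble turns a global microwave drive into a source of entanglement.
Here we prove that these two controls can deterministically generate
every permutation-symmetric state of $N$ qubit atoms with an infidelity
of at most $K\sqrt{N/C}$, where $C$ is the single-atom cooperativity and
$K$ is a universal constant. Adding up the gate errors of earlier
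general constructions gives an infidelity of order $N^2/\sqrt C$. Our
bound includes cavity loss and spontaneous emission, and the protocol
needs no ancilla, individual addressing, detection or feedback. We also
show that no coherent protocol has a better worst-case scaling. Up to a
constant factor, the most complicated symmetric state therefore requires
no better cavity than a twin-Fock state.
\end{sciabstract}

Atoms that couple identically to a cavity mode and to a microwave field
explore the symmetric states of their qubits. This space is spanned by
the Dicke states $\ket{n_N}$, in which $n$ of the $N$ atoms are in
$\ket1$. It contains the W, twin-Fock and GHZ states, as well as the
code words of permutation-invariant quantum codes. The microwave alone
creates no entanglement. It does so when a Dicke state is made
inaccessible by measurements or phase kicks, a situation known as
quantum Zeno dynamics \cite{Facchi,Raimond}. Barontini \emph{et al.}
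demonstrated this with 36 atoms in a fiber cavity \cite{Barontini}. By
blocking $\ket{0_N}$, they obtained a family of entangled states near
the pole of the Bloch sphere without postselection, among them the W
state $\ket{1_N}$ with a fidelity of 0.37. Their experiment raises two
questions: which states can such an apparatus produce, and how good must
the cavity be?

Later work gives answers for particular targets. A polariton blockade
prepares the W state with an error proportional to $C^{-1/2}$
\cite{Blockade}. Grover iterations produce Dicke and GHZ states in about
$N^{1/4}$ steps \cite{Nagib}, and also superpositions of a few
neighboring Dicke states \cite{Zeng}. Engineered dissipation reaches
errors of order $1/C$ for Bell and W states \cite{Kastoryano,Alba}.
Carving gives general superpositions with high fidelity, but only upon
heralding \cite{Chen,Ramette}. For an arbitrary target, the known
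deterministic constructions use a number of nonlinear gates that is
linear in $N$, although numerical optimization finds shorter sequences
for many states \cite{Johnsson,Bond,Ouyang}. The cavity gates available
for this purpose have errors of order $N/\sqrt C$ each \cite{Jandura},
which add up to order $N^2/\sqrt C$.

Here we determine the optimal worst-case scaling. As in
\cite{Barontini}, the qubit state $\ket1$ is coupled to an excited state
$\ket e$ by a cavity mode with strength $g$, and $C=g^2/2\kappa\gamma$,
where $\kappa$ and $\gamma$ are the half-linewidths of cavity and atom.
We control the microwave, the amplitude and frequency of a classical
probe, and the cavity frequency. The fidelity $F=\bra\tau\rho\ket\tau$
with a target $\ket\tau$ is averaged over all runs. Our main result is
the following. \emph{There is a constant $K$ such that, for all
$N,g,\kappa,\gamma$ and every symmetric state $\ket\tau$, a
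predetermined sequence of microwave and probe pulses applied to
$\ket{0_N}$ achieves}
\begin{equation}\label{main}
1-F\le K\sqrt{N/C}.
\end{equation}
The constant does not depend on how many Dicke states the target
contains, or on their amplitudes and phases. All proofs are given in
Materials and Methods.

The first ingredient is a Zeno kick that acts on all Dicke states at
once,
\[
U_f=\sum_{n=0}^N e^{-if(n)}\ket{n_N}\bra{n_N},\qquad
\|f\|=\max_n|f(n)-f(0)|.
\]
We call $\|f\|$ the size of this phase gate, which is the spin analog of
the number-selective gates used for oscillators \cite{Krastanov}. A weak
probe pulse imprints a phase proportional to $1/(x-n)$, where $x$ is set
by the detunings, and Jandura \emph{et al.} showed that such pulses can
be combined into any $U_f$ \cite{Jandura}. The long tail of $1/(x-n)$,
however, makes every pulse act on every Dicke state. We use pairs of
pulses of opposite sign, placed a quarter of a level spacing on either
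side of each resonance. Their tails cancel, so that each Dicke state is
affected mainly by its own pair. On a state with mean excitation number
$\langle\hat n\rangle$, the amplitude error is then at most
\begin{equation}\label{gate}
11\,\|f\|\sqrt{(\langle\hat n\rangle+1)/C}
\end{equation}
in the weak-probe limit, however irregular $f$ is. The error grows as
$\sqrt N$ at most, and it is proportional to the size of the gate.

The second ingredient is a property of large spins. \emph{Any symmetric
state can be steered to within distance $d$ of any other by
$O(1+\log(1/d))$ rotations and phase gates whose sizes sum to at most a
universal constant $\Lambda$.} Neither bound depends on $N$. The idea is
to correct only phases, in a basis that is changed from step to step, as
in iterative phase retrieval \cite{GS} and in state synthesis with phase
oracles \cite{Irani,Rosenthal}. Rotations alone are too few to provide
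suitable bases. We show that one pattern of sign flips between two
rotations is enough, and that each step then removes a fixed fraction of
the remaining distance. Close to the target, we replace the sign flips
by products of small kicks, in the spirit of the Solovay--Kitaev
construction \cite{Dawson}. The sizes then form a convergent series, and
Eq.~\ref{main} follows from Eq.~\ref{gate} without a logarithmic factor.

For a Dicke state the bound can be made independent of the atom number.
Huang \emph{et al.} recently found a circuit that prepares $\ket{m_N}$
with a constant number of amplitude amplification steps \cite{Huang}.
When a circuit of their type is built from our gates, it gives
\begin{equation}\label{dicke}
1-F\le K'\sqrt{m/C}\qquad(1\le m\le N/2)
\end{equation}
with a universal constant $K'$. For $m=1$, this is the known scaling of
the W state \cite{Blockade}. For the twin-Fock state, $m=N/2$, a
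fidelity above $N/(2N-2)$ certifies that all $N$ atoms are entangled
\cite{Toth}. A cooperativity proportional to $N$ thus suffices for the
full entanglement depth.

The scaling of Eq.~\ref{main} cannot be improved by better coherent
control. Let $F_0\le F$ be the contribution to the fidelity from the
trajectory without quantum jumps. This is the relevant figure of merit
when spontaneous emission and the escape of which-state information
count as errors, and Eqs.~\ref{main} and \ref{dicke} hold for $1-F_0$ as
well. Extending the loss trade-off of S{\o}rensen and M{\o}lmer
\cite{SM} to $N$ atoms, we find that for every symmetric target with
zero mean spin, such as the twin-Fock state, every protocol obeys
\begin{equation}\label{lower}
1-F_0\ge\min\Big\{\tfrac1{40},\ \tfrac1{15}\sqrt{N/C}\Big\}.
\end{equation}
This remains true with individual addressing and arbitrarily strong
drives. For $C\ge N\ge2$, the best achievable $1-F_0$ for the hardest
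symmetric target is therefore $\sqrt{N/C}$, up to constant factors.
Schemes that exploit the jumps, through engineered dissipation or
feedback, are not restricted by Eq.~\ref{lower}.

These results are analytical and concern scaling. The constant in
Eq.~\ref{gate} is moderate, but the values of $K$ and $K'$ that our
proofs deliver are very large. They give no useful estimate for $N=36$
and $C\simeq100$, the parameters of \cite{Barontini}. The weak pulses
also make the sequence much slower than that experiment, although its
duration remains polynomial. We assume a known atom number, equal
couplings, a single cavity mode, no coupling of $\ket0$ to the cavity,
and no qubit dephasing.

Within this model, the controls used for quantum Zeno dynamics give
access to the whole symmetric subspace, at the lowest cost in
cooperativity that coherent evolution allows. Our proofs use worst-case
estimates at every step, so optimizing sequences of the same form may
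give much smaller constants. It is also natural to ask whether
Eq.~\ref{dicke} extends to all superpositions of the lowest $m$ Dicke
states.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Materials and Methods}

\subsection*{Model and figure of merit}

Let $\sigma_i=\ket1\bra e$ act on atom $i$. In the frame of a probe of
amplitude $\varepsilon$, detuned by $\delta_c$ from the cavity and by
$\delta_a$ from the atoms, the Hamiltonian and the damping operator are
($\hbar=1$)
\begin{align*}
H&=-\delta_c\,a^\dagger a-\delta_a\sum_i\sigma_i^\dagger\sigma_i
+g\sum_i(a\sigma_i^\dagger+a^\dagger\sigma_i)+\varepsilon(a+a^\dagger),\\
\Gamma&=\kappa\,a^\dagger a+\gamma\sum_i\sigma_i^\dagger\sigma_i .
\end{align*}
Photons leave at the rate $2\kappa$. Each atom decays independently from
$\ket e$ at the rate $2\gamma$, with arbitrary branching ratios. The
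solution of the master equation is a sum of positive terms, one of which
is $\ket\psi\bra\psi$ with $i\dot\psi=(H-i\Gamma)\psi$. Hence
\[
F\ge F_0=\|\langle\tau|\psi\rangle\|^2 ,
\]
where the norm is taken in the cavity space. We prove the upper bounds
for $1-F_0$, so they do not depend on what happens after a jump.

Let $\mathcal S$ be the space of symmetric qubit states with an empty
cavity. With the probe off, $H$ and $\Gamma$ vanish on $\mathcal S$, and
a microwave pulse acts there as an exact rotation of the collective spin
$\mathbf J$. All no-jump propagators $M_i$ are contractions. If they are
meant to implement unitaries $U_i$ on $\mathcal S$, a telescoping sum
therefore gives
\begin{equation}\label{tele}
\|M_L\cdots M_1\psi_0-\psi_L\|\le\sum_{i=1}^L\|(M_i-U_i)\psi_{i-1}\|,
\qquad\psi_i=U_i\cdots U_1\psi_0 .
\end{equation}

\subsection*{Phase gates from pairs of probe pulses}

We show that for every $f$ and every $\nu>0$ there is a sequence of at
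most $2N$ probe pulses whose propagator $M$ satisfies, up to a global
phase,
\begin{equation}\label{gateS}
\|(M-U_f)\psi\|\le11\,\|f\|\sqrt{(\langle\hat n\rangle_\psi+1)/C}+\nu
\end{equation}
for all unit vectors $\psi\in\mathcal S$. The probe conserves the number
$n$ of atoms outside $\ket0$. Errors for different $n$ are therefore
orthogonal, and we can treat each $n$ separately.

\subsubsection*{A single pulse}

Write $H-i\Gamma=H_0+\varepsilon(a+a^\dagger)$ and
$\lambda=\min(\kappa,\gamma)$, and take $\varepsilon\le\lambda$. The
operator $H_0$ conserves the number $q$ of photons plus excited atoms.
Since $\Gamma\ge q\lambda$, its inverse on a block with $q\ge1$ has norm
at most $1/q\lambda$. Starting from $\chi_0=\ket{n_N}\in\mathcal S$,
define
\[
\chi_1=-H_0^{-1}a^\dagger\chi_0,\qquad
\chi_2=-H_0^{-1}a^\dagger\chi_1,\qquad
a\chi_1=G_n\chi_0 .
\]
Then $\|\chi_1\|,|G_n|\le1/\lambda$ and
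$\|\chi_2\|\le1/(\sqrt2\lambda^2)$. The vector
$\chi=\chi_0+\varepsilon\chi_1+\varepsilon^2\chi_2$ satisfies
$\|\chi-\chi_0\|\le2\varepsilon/\lambda$ and
\[
(H-i\Gamma-\varepsilon^2G_n)\chi
=\varepsilon^3\big[(a+a^\dagger)\chi_2-G_n\chi_1-\varepsilon G_n\chi_2\big].
\]
The right-hand side has norm at most $4\varepsilon^3/\lambda^2$. We will
see that $\Im G_n\le0$, so Duhamel's formula gives, for a pulse of
length $t$,
\begin{equation}\label{weak}
\big\|e^{-i(H-i\Gamma)t}\chi_0-e^{-i\varepsilon^2tG_n}\chi_0\big\|
\le\frac{4\varepsilon}{\lambda}\Big(1+\frac{\varepsilon^2t}{\lambda}\Big).
\end{equation}
This tends to zero as $\varepsilon\to0$ at fixed $\varepsilon^2t$.

The block $q=1$ is spanned by the state with one photon, $e_1$, and the
symmetric state with one excited atom. There, $H_0=-(D+i\Gamma)$ with
\[
D=\begin{pmatrix}\delta_c&-g\sqrt n\\-g\sqrt n&\delta_a\end{pmatrix},
\qquad\Gamma=\begin{pmatrix}\kappa&0\\0&\gamma\end{pmatrix}.
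\]
For $n=0$ the second state is absent, and the formulas below still
apply. We have $G_n=e_1^Tv$ with $v=(D+i\Gamma)^{-1}e_1$, and
$\Im G_n=-v^\dagger\Gamma v$. With $x=\delta_c\delta_a/g^2\ne n$, the
lossless counterparts are
\[
v_0=D^{-1}e_1=\frac{(\delta_a,\ g\sqrt n)^T}{g^2(x-n)},\qquad
G_n^0=\frac{\delta_a}{g^2(x-n)} .
\]
The resolvent identity gives $G_n-G_n^0=-iv_0^T\Gamma v$. By the
Cauchy--Schwarz inequality,
\[
v^\dagger\Gamma v\le|G_n-G_n^0|
\le(v_0^T\Gamma v_0)^{1/2}(v^\dagger\Gamma v)^{1/2},
\]
and therefore $|G_n-G_n^0|\le v_0^T\Gamma v_0$.

For a given $x>0$ we choose
\[
\delta_a=\pm g\sqrt{x\gamma/\kappa},\qquad
\delta_c=\pm g\sqrt{x\kappa/\gamma},
\]
with the same sign in both. The pulse strength
$s=\varepsilon^2t\,\delta_a/g^2$ can then be any real number, and the
last bound becomes
\begin{equation}\label{pulse}
\Big|\varepsilon^2tG_n-\frac{s}{x-n}\Big|
\le\frac{|s|}{\sqrt{2C}}\,\frac{x+n}{\sqrt x\,(x-n)^2}.
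\end{equation}
If the cavity is instead kept resonant with the atoms, as in
\cite{Barontini}, we take $\delta_a=\delta_c=\pm g\sqrt x$.
Eq.~\ref{pulse}, and with it all our upper bounds, then hold with $C$
replaced by $g^2/[2\max(\kappa,\gamma)^2]$.

\subsubsection*{Cancelling the cross-talk}

For each $r=1,\dots,N$ we apply two pulses, with
$(x,s)=(r\pm\frac14,\ \pm w_r/8)$. The total lossless phase is
\[
\varphi(n)=\sum_{r=1}^N\frac{w_r}{1-16(r-n)^2}.
\]
Because $\sum_{y\ge1}(16y^2-1)^{-1}\le\pi^2/90<1/9$, the linear map from
$w$ to $(\varphi(n)-\varphi(0))_{n=1}^N$ differs from the identity by at
most $1/3$ in the maximum norm. We can therefore solve
$\varphi(n)-\varphi(0)=f(n)-f(0)$ with $\max_r|w_r|\le\frac32\|f\|$, so
that $|s|\le\frac3{16}\|f\|$ for every pulse.

To sum Eq.~\ref{pulse} over the pulses, we use
\[
\frac{x+n}{\sqrt x\,(x-n)^2}
=\frac{2\sqrt n}{(x-n)^2}+\frac1{\sqrt x\,(\sqrt x+\sqrt n)^2}.
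\]
We have $\sum_x(x-n)^{-2}\le2\sum_{y\in\mathbb Z}(y+\frac14)^{-2}=4\pi^2$
and, by convexity,
$\sum_xx^{-3/2}\le2\int_{1/2}^\infty x^{-3/2}dx<6$. The total complex
phase thus differs from $\varphi(n)$ by at most
\[
\frac{3\|f\|}{16\sqrt{2C}}\,(8\pi^2\sqrt n+6)
\le11\,\|f\|\sqrt{(n+1)/C}.
\]
The function $e^{-iz}$ is 1-Lipschitz for $\Im z\le0$. Choosing
$\varepsilon$ so that each of the $2N$ errors in Eq.~\ref{weak} is at
most $\nu/2N$ proves Eq.~\ref{gateS}. For bounded $\|f\|$, the duration
in units of $1/g$ is polynomial in $N$, $1/\nu$ and the ratios of $g$,
$\kappa$ and $\gamma$.

\subsection*{Spreading of rotated Dicke states}

From here on we set $j=N/2$ and write $\ket k$ for the Dicke state with
$J_z=k=n-j$. For a rotation angle $0<\theta\le\pi/2$, define
\[
u_p=\bra pe^{-i\theta J_y}\ket k\in\mathbb R,\qquad
\mu=k\cos\theta,\qquad
\Delta^2=\tfrac12\big[j(j+1)-k^2\big]\sin^2\theta .
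\]
We show that if $\Delta\ge4$ and $|k|\sin^2\theta\le2\Delta$, then
\begin{equation}\label{spread}
u_p^2+u_{p+1}^2\ge\frac1{64\Delta}\qquad\text{for }|p-\mu|\le\Delta/8 .
\end{equation}

Let $h_p=\bra{p+1}J_x\ket p=\frac12\sqrt{j(j+1)-p(p+1)}$,
$A_p=h_p\sin\theta$ and $B_p=k-p\cos\theta$. The vector $u$ is an
eigenvector of $J_z\cos\theta+J_x\sin\theta$, so
\begin{equation}\label{rec}
A_pu_{p+1}+A_{p-1}u_{p-1}=B_pu_p .
\end{equation}
We use a quadratic form of a type familiar from orthogonal polynomials
\cite{Nevai},
\[
I_p=A_p^2(u_p^2+u_{p+1}^2)-B_{p+1/2}A_pu_pu_{p+1}.
\]
Eq.~\ref{rec} gives
$I_p-I_{p-1}=(A_p^2-A_{p-1}^2+\frac12B_p\cos\theta)u_p^2
=\frac12(\mu-p)u_p^2$. Since $I_j=0$,
\[
I_p=\tfrac12\sum_{l>p}(l-\mu)\,u_l^2 .
\]

Let $Y$ take the value $l-\mu$ with probability $u_l^2$. It is
distributed like $(J_z-k)\cos\theta-J_x\sin\theta$ in the state
$\ket k$. Thus $\E Y=0$, $\E Y^2=\Delta^2$, and
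\[
\E Y^4=\sin^4\theta\,
\big[(h_k^2+h_{k-1}^2)^2+h_k^2h_{k+1}^2+h_{k-1}^2h_{k-2}^2\big]
+\Delta^2\cos^2\theta\le4\Delta^4 .
\]
Here we used $h_{k+1}^2\le2h_k^2$, $h_{k-2}^2\le2h_{k-1}^2$ and
$\Delta^2=(h_k^2+h_{k-1}^2)\sin^2\theta$. H\"older's inequality in the
form
\begin{equation}\label{holder}
\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}
\end{equation}
gives $\E|Y|\ge\Delta/2$. For $|p-\mu|\le\Delta/8$ it follows that
$I_p\ge\frac12(\frac12\E|Y|-|p-\mu|)\ge\Delta/16$.

For the same $p$, put $z=p+\frac12-\mu$, so that $|z|\le\Delta/4$. Then
\begin{align*}
4A_p^2&\le2\Delta^2+k^2\sin^4\theta+2|kz|\sin^2\theta+\tfrac14
\le8\Delta^2,\\
|B_{p+1/2}|&=|k\sin^2\theta-z\cos\theta|\le\tfrac94\Delta .
\end{align*}
Hence $I_p\le4\Delta^2(u_p^2+u_{p+1}^2)$, which proves
Eq.~\ref{spread}.

\subsubsection*{Overlap of two rotated Dicke states}

Let $N\ge320$, $W=e^{-i\pi J_y/2}$ and
$\mathcal B=\{k:\ j/10\le|k|\le4j/5\}$. We claim that
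\begin{equation}\label{overlap}
\sum_p|W_{pk}W_{pl}|\ge10^{-6}\qquad\text{for all }k,l\in\mathcal B .
\end{equation}
For $\theta=\pi/2$ and $k\in\mathcal B$ we have $\mu=0$ and
$0.42j\le\Delta\le j$. Eq.~\ref{spread} then gives
$u_p^2+u_{p+1}^2\ge1/(64j)$ for $|p|\le j/20$. Eq.~\ref{rec} gives
$k^2u_p^2\le j^2(u_{p-1}^2+u_{p+1}^2)$, and therefore
\[
u_{p-1}^2+u_{p+1}^2\ge(u_p^2+u_{p+1}^2)/101 .
\]
Among three consecutive entries in the window $|p|\le j/20$, at most one
can thus have a square below $1/(12928j)$. Every such triple contains a
$p$ at which both $W_{pk}^2$ and $W_{pl}^2$ reach this value. The window
contains at least $j/40$ disjoint triples, which proves
Eq.~\ref{overlap}.

\subsection*{Steering with bounded total phase}

We call $S$ a \emph{sign operator} if
$S=R\,\mathrm{diag}(\pm1)R^\dagger$ for a rotation $R$. Then
$e^{i\eta S}$ is a phase gate of size at most $2|\eta|$ between two
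rotations. The operator $S$ itself is such a gate, of size at most
$\pi$.

\subsubsection*{Choosing a direction}

We show that there is a constant $0<c\le1$, independent of $N$, such
that for every Hermitian $X$ on $\mathcal S$ there are sign operators
$S,T$ with
\begin{equation}\label{dir}
\Tr(X\,STS)\ge c\,\|X\|_2 ,
\end{equation}
where $\|X\|_2^2=\Tr X^2$.

For $N<320$ we take $S=1$. The quantity
$\max_T\Tr(XT)=\max_R\sum_k|\bra kR^\dagger XR\ket k|$ is a norm,
because an operator whose Husimi-$Q$ function vanishes is zero.
Equivalence of norms settles these finitely many cases.

Now let $N\ge320$ and $\|X\|_2=1$. The set $\mathcal B$ contains at
least two thirds of the $N+1$ levels. Write
$X_{kl}=\bra kR^\dagger XR\ket l$ for a uniformly random rotation $R$.
By Schur's lemma, each row of this matrix has mean squared norm
$1/(N+1)$, and so does each column. Hence
$\E\sum_{k,l\in\mathcal B}|X_{kl}|^2\ge1/3$. Invariance under rotations
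about $z$ gives $\E(\Re X_{kl})^2=\frac12\E|X_{kl}|^2$ for $k\ne l$. We
can therefore fix an $R$ with
\[
\sum_{k,l\in\mathcal B}(\Re X_{kl})^2\ge\tfrac16 ,
\]
and we work in this rotated basis. If $\sum_kX_{kk}^2\ge1/12$, then
$S=1$ and $T=\mathrm{diag}(\operatorname{sgn}X_{kk})$ give
$\Tr(XT)\ge1/\sqrt{12}$.

Otherwise the weights $y_{kl}=(\Re X_{kl})^2$, with $k\neq l$ in
$\mathcal B$, have a sum $y\ge1/12$. We apply the fourth-moment method,
as used for random measurements in \cite{AE}. Let
$S=\mathrm{diag}(S_k)$ have independent, uniformly random signs, and set
\[
Z_p=\bra pWSXSW^\dagger\ket p
=\sum_kW_{pk}^2X_{kk}+2\sum_{k<l}S_kS_lW_{pk}W_{pl}\Re X_{kl}.
\]
Bonami's lemma states that a real polynomial of degree at most two in
independent uniform signs satisfies $\E Z^4\le81(\E Z^2)^2$ \cite{OD}.
Together with Eq.~\ref{holder} and the Cauchy--Schwarz inequality, it
gives
\[
\E|Z_p|\ge\frac19\Big(2\sum y_{kl}W_{pk}^2W_{pl}^2\Big)^{1/2}
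\ge\frac{\sqrt2}{9\sqrt y}\sum y_{kl}\,|W_{pk}W_{pl}| .
\]
Summing over $p$ and using Eq.~\ref{overlap}, we find a choice of signs
with $\sum_p|Z_p|\ge10^{-6}/(9\sqrt6)$. The sign operator
$T=W^\dagger\mathrm{diag}(\operatorname{sgn}Z_p)W$ has
$\Tr(XSTS)=\sum_p|Z_p|$. This proves Eq.~\ref{dir}.

\subsubsection*{One step toward the target}

Let $\psi\in\mathcal S$ be the current state of the ideal sequence, and
let $d=\|(1-\ket\tau\bra\tau)\psi\|>0$ be its distance from the target.
Up to a global phase, $\psi=\sqrt{1-d^2}\,\tau+d\,\phi$ with a unit
vector $\phi\perp\tau$. We apply Eq.~\ref{dir} to
$X=\frac i2(\ket\phi\bra\tau-\ket\tau\bra\phi)$, for which
$\|X\|_2=1/\sqrt2$. This yields $S$ and $T$ with
\[
\Re\big(i\bra\tau STS\ket\phi\big)\ge\beta,\qquad\beta=c/\sqrt2 .
\]
Since $(STS)^2=1$, we have for $0\le\xi\le\pi/2$
\[
\Re\bra\tau e^{i\xi STS}\ket\psi\ge\sqrt{1-d^2}\cos\xi+\beta d\sin\xi .
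\]
With $\tan\xi=\beta d/\sqrt{1-d^2}$, the right-hand side equals
$\sqrt{1-d^2+\beta^2d^2}$. The unitary $e^{i\xi STS}$ therefore reduces
the distance to at most $d\sqrt{1-\beta^2}\le d(1-\beta^2/2)$.

Set $d_0=(\beta^2/40)^5$. As long as $d>d_0$, we implement this unitary
exactly as $Se^{i\xi T}S$. This takes three phase gates of total size at
most $3\pi$.

For $d\le d_0$ we avoid the two large gates $S$. Here $\xi\le2d$. Define
\[
\sin\zeta=d^{1/5},\qquad\eta=\frac{\xi}{2\sin^2\zeta}\le d^{3/5},\qquad
T_\pm=e^{\pm i\zeta S}\,T\,e^{\mp i\zeta S},
\]
and apply
\begin{align*}
V&=e^{i\eta T_+}\,e^{i\eta T_-}\,e^{-2i\eta T\cos^2\zeta}\\
&=e^{i\zeta S}\,e^{i\eta T}\,e^{-2i\zeta S}\,e^{i\eta T}\,
e^{i\zeta S}\,e^{-2i\eta T\cos^2\zeta}.
\end{align*}
These are six phase gates of total size at most
$8(\zeta+\eta)\le21\,d^{1/5}$. Because
\[
T_++T_-=2T\cos^2\zeta+2\,STS\sin^2\zeta ,
\]
the expansion of $V$ in $\eta$ at fixed $\zeta$ begins with
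$1+i\xi STS$. The second derivative of $V$ with respect to $\eta$ has
norm at most 16. Hence
\[
\|V-e^{i\xi STS}\|\le8\eta^2+\xi^2/2\le10\,d^{6/5}\le\beta^2d/4 .
\]

In both regimes, one step reduces the distance to at most
$d(1-\beta^2/4)$. Any distance $d$ is thus reached after
$O(1+\log(1/d))$ steps. At most $1+4\beta^{-2}\ln(1/d_0)$ of them are of
the first kind, and the sizes of the others are bounded by a geometric
series. The total size never exceeds
\[
\Lambda=3\pi\Big(1+\frac4{\beta^2}\ln\frac1{d_0}\Big)
+\frac{21}{1-(1-\beta^2/4)^{1/5}} ,
\]
which depends neither on $N$, nor on the target, nor on the final
distance.

\subsubsection*{Fidelity in the lossy cavity}

For $C\le N$, Eq.~\ref{main} holds trivially with $K\ge1$. Otherwise we
start from $\ket{0_N}$ and stop the iteration when $d^2\le\sqrt{N/C}$.
We realize each phase gate according to Eq.~\ref{gateS}, with tolerances
$\nu$ that sum to $\sqrt{N/C}$. By Eq.~\ref{tele}, the no-jump state
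differs from the ideal one, up to a phase, by at most
\[
E=11\Lambda\sqrt{(N+1)/C}+\sqrt{N/C}.
\]
Then $\sqrt{F_0}\ge\sqrt{1-d^2}-E$, and
\[
1-F_0\le d^2+2E\le(3+32\Lambda)\sqrt{N/C}.
\]
This proves Eq.~\ref{main}.

\subsection*{Dicke states}

The constant-overlap construction used here is due to \cite{Huang}. We
include a short derivation because the error estimate requires bounds on
the rotation angles.

Let $1\le m\le N/2$, $k=m-j$ and $\Delta^2=m(1-m/N)$. Rotating
$\ket{0_N}$ about $y$ by an angle $\theta_1$ with
$\sin^2(\theta_1/2)=m/N$ gives binomial populations $b_n$. They satisfy
$b_m\ge1/(\sqrt8\,\Delta)$ \cite{MS}. The $i$-th ratio of successive
populations, moving away from $m$ in either direction, is at least
$1-i/\Delta^2$. For $\Delta\ge16$ this gives $b_n\ge1/(4\Delta)$
whenever $|n-m|\le\Delta/2$.

For $\Delta\ge16$, choose $\theta_2\le\pi/2$ such that the state
$e^{-i\theta_2J_y}\ket{m_N}$, with amplitudes $u_p$, also has width
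$\Delta$. As $j(j+1)-k^2\ge N\Delta^2$, we have $\sin^2\theta_2\le2/N$.
It follows that $|\mu-k|\le|k|\sin^2\theta_2\le1$. Eq.~\ref{spread} then
applies to at least $3\Delta/16$ values of $p$, for which $p$ and $p+1$
lie within $\Delta/2$ of $k$. Let $U_f$, with $f(n)\in\{0,\pi\}$, align
the signs of the two rotated states, and put
$U=e^{i\theta_2J_y}U_fe^{-i\theta_1J_y}$. Then
\[
|\bra{m_N}U\ket{0_N}|=\sum_p|u_p|\sqrt{b_{p+j}}
\ge\frac12\cdot\frac{3\Delta}{16}\cdot\frac1{8\sqrt\Delta}
\cdot\frac1{2\sqrt\Delta}>\frac1{200}.
\]
For $\Delta<16$ we take $\theta_2=0$, and the overlap $\sqrt{b_m}$ obeys
the same bound.

Given a known overlap $A>0$, amplitude amplification prepares the target
exactly with $O(1/A)$ applications of $U$, $U^\dagger$ and phase gates
on $\ket{0_N}$ and $\ket{m_N}$ \cite{BHMT}. The whole sequence thus
contains a bounded number of gates, each of size at most $\pi$.

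A rotation by $\theta$ changes the norm of the $\ket1$ component of each
atom by at most $|\sin(\theta/2)|$. By the triangle inequality, it
increases $\langle\hat n\rangle^{1/2}$ by at most
$\sqrt N|\sin(\theta/2)|$, which is at most $\sqrt{2m}$ for $\theta_1$
and $\theta_2$. Phase gates conserve $\langle\hat n\rangle$. All ideal
intermediate states therefore have $\langle\hat n\rangle=O(m)$, and
Eqs.~\ref{tele} and \ref{gateS} give Eq.~\ref{dicke}.

\subsection*{Lower bound for coherent protocols}

We now allow arbitrary time-dependent single-atom Hamiltonians, cavity
drives and detunings, and any initial product state. Light that carries
no information about the atoms should not count as an error. We
therefore also allow the cavity jump operator to be $\sqrt{2\kappa}\,
\tilde a$, with $\tilde a=a-\alpha(t)$ and any function $\alpha$. This
leaves the master equation unchanged if a cavity drive is added to $H$,
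and it replaces $a$ by $\tilde a$ in $\Gamma$.

The probability of a jump is $P=1-\|\psi\|^2=P_c+\sum_iP_i$, with
\[
P_c=2\kappa\int\|\tilde a\psi\|^2dt,\qquad
P_i=2\gamma\int\|\sigma_i\psi\|^2dt .
\]
Choose an atom with $P_i\le(P-P_c)/N$. Let $\varrho$ be its unnormalized
reduced state in $\psi$, so that $0\le\varrho\le1$. Then
\[
\frac d{dt}\Tr\varrho^2
=2\bra\psi i[H,\varrho]\ket\psi-4\Re\bra\psi\varrho\Gamma\ket\psi .
\]
Terms of $H$ that do not act on atom $i$, or act on it alone, do not
contribute. Only
$g(\tilde a\sigma_i^\dagger+\tilde a^\dagger\sigma_i)$ remains. Since
\[
\|\sigma_i\varrho\psi\|^2=\bra e\varrho^3\ket e
\le\bra e\varrho\ket e=\|\sigma_i\psi\|^2 ,
\]
each of the four terms of the commutator is bounded by
$g\|\sigma_i\psi\|\|\tilde a\psi\|$. Moreover,
$\Re\bra\psi\varrho\Gamma\ket\psi\le\bra\psi\Gamma\ket\psi$. For the
decay of atom $i$, this follows from
$\bra e\varrho^2\ket e\le\bra e\varrho\ket e$, and all other terms of
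$\Gamma$ commute with $\varrho$. Integrating and using
$P_iP_c\le P^2/4N$, we obtain at the final time
\begin{equation}\label{purity}
1-\Tr\varrho^2\le8g\sqrt{\frac{P_iP_c}{4\kappa\gamma}}+2P
\le2P\big(1+\sqrt{2C/N}\big).
\end{equation}

In a symmetric target with zero mean spin, every qubit is maximally
mixed. Suppose that $1-F_0\le1/40$. The component of $\psi$ orthogonal
to $\ket\tau$ has squared norm at most $1/40$. The largest eigenvalue of
$\varrho$ is therefore at most $(\sqrt{1/2}+\sqrt{1/40})^2<3/4$, and so
$\Tr\varrho^2<3/4$. As $P\le1-F_0$, Eq.~\ref{purity} gives
\[
1-F_0\ge\frac1{8+8\sqrt{2C/N}} .
\]
The right-hand side is at least $1/40$ for $C\le8N$ and at least
$\frac1{15}\sqrt{N/C}$ for $C\ge8N$. This proves Eq.~\ref{lower}.

\end{document}
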